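\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\hfill$\blacksquare$\medbreak}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fK}{\mathfrak{K}}
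\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\TN}{\T(\N)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}

\begin{document}

\title[Representations with a prescribed nest]{Representations of directed graph algebras\\ with a prescribed nest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable directed graph and let $\N$ be an arbitrary nest on a
separable Hilbert space. We give necessary and sufficient combinatorial
conditions for the free semigroupoid algebra $\fL_G$ to have a
\wot-continuous completely contractive representation with dense range in the
nest algebra $\TN$, and for such a representation to be faithful. The same
conditions apply to the tensor algebra $\T^+(G)$.

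For a continuous nest, a faithful representation exists if and only if the
transitive components of $G$ are strongly transitive and totally ordered. This
answers a question of Davidson and Katsoulis. We also identify the graphs which
have a faithful representation for every nest on an infinite dimensional
separable space. They include the graphs of the free semigroup algebras
$\fL_n$, $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Lamoureux \cite{Lam} proposed nest representations as a substitute for
irreducible representations of non-selfadjoint operator algebras. They have
been effective for the two algebras attached to a countable directed graph $G$,
the tensor algebra $\T^+(G)$ \cite{MS} and the free semigroupoid algebra
$\fL_G$ \cite{KrP}. For instance, the two dimensional ones are used to recover
the graph from the algebra \cite{KK}. As in \cite{DK}, a nest representation
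will mean one whose range is \wot-dense in a nest algebra.

Davidson and Katsoulis proved three theorems on faithful nest representations
\cite[Theorems 5.6, 5.9 and 5.11]{DK}. They found the graphs for which the
range can be dense in $\B(\H)$, those for which it can be dense in some nest
algebra, and those for which it can be dense in the upper triangular operators
on $\ell^2(\bN)$. In the second theorem, the nest is an atomic one built from
the graph. They asked which graphs have a faithful representation for a
continuous nest \cite[Example 5.10]{DK}. The later results on dense ranges that
we know of \cite{DDL,DL} extend Read's theorem \cite{Read}, and concern
generating $\B(\H)$ by partial isometries. On the side of nest algebras,
Longstaff \cite{Lon} showed that two operators always suffice to generate them
on separable space.

Here we solve the problem for every graph and every nest. The answer is
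expressed through \emph{markings}. A marking divides the nest among the
transitive components of $G$ and attaches a dimension vector to each finite
dimensional atom. Theorem~\ref{T:dense} states that a representation with dense
range exists exactly when there is a marking with four combinatorial
properties. Our main result, Theorem~\ref{T:main}, states that two more
properties characterize faithfulness. When they hold, the edges can be sent to
compact operators, and the range can be made weak-$*$ dense.

The conditions simplify in the cases of most interest. For a continuous nest,
they say that the transitive components are strongly transitive and totally
ordered (Corollary~\ref{C:cont}). Corollary~\ref{C:univ} describes the graphs
which work for all maximal nests, and those which work for all nests. In
particular, every nest algebra on an infinite dimensional separable space is
the weak-$*$ closure of a faithful image of $\fL_2$. No comparably simple
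description should be expected in general, since the problem includes that of
finding a Hamiltonian path (Example~\ref{E:Ham}).

The representations are obtained by a Baire category argument. Two devices are
taken from \cite{DK}: sending the edges to compact operators with summable
norms, and reading off a Fourier coefficient from a finite dimensional
representation built along a path. Modules built along paths are also basic to
the theory of uniserial representations \cite{HZ}. For the finite dimensional
atoms we rely on a theorem of Le Bruyn and Procesi \cite{LBP}.

\begin{rem}
Our theorems concern contractive representations, which in the case of $\fL_G$
are also assumed to be \wot-continuous. The answer for bounded representations
is different, and is deduced in Remark~\ref{R:bounded}.
\end{rem}

\section{Notation and Background}

Paths in $G$ are written from right to left, vertices are paths of length
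zero, and $s,r$ denote source and range. The path algebra $\bC G$ has the paths
as a basis. For a set $W$ of vertices, $G|_W$ is the subgraph containing all
edges with both ends in $W$. We call $W$ \emph{transitive} if any two of its
vertices are joined by paths in $G|_W$, in both directions. A transitive set is
\emph{trivial} if $G|_W$ is a vertex without loops. It is a \emph{chordless
cycle} if $G|_W$ is a cycle graph, which includes a vertex with exactly one
loop. Otherwise it is \emph{strongly transitive}.

The \emph{components} of $G$ are its maximal transitive sets. They are
partially ordered by putting $\sigma\preceq\tau$ if there is a path from $\tau$
to $\sigma$. A vertex is trivial if its component is. At each vertex $x$ of a
strongly transitive component there are at least two \emph{first return
cycles}, meaning cycles that visit $x$ only at their ends. Every finite subset
of such a component lies in a finite strongly transitive set.

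The algebras $\T^+(G)$ and $\fL_G$ are the norm and \wot\ closures of $\bC G$
in its left regular representation. An element $A\in\fL_G$ is determined by its
Fourier coefficients $a_p$, indexed by paths. These are \wot-continuous
functionals with $|a_p|\le\|A\|$, and the Ces\`aro means of the Fourier series
converge strongly to $A$ \cite{KrP}.

A \emph{representation of $G$} is a homomorphism $\rho:\bC G\to\B(\H)$ for
which the idempotents $Q_x=\rho(x)$ are self-adjoint. We write $T_p=\rho(p)$.
Every contractive representation of $\T^+(G)$ or $\fL_G$ restricts to one.
Conversely, if $\sum Q_x=I$ and $\sum_e\|T_e\|<1$, then $\rho$ extends to a
\wot-continuous completely contractive representation of $\fL_G$. This is a
case of \cite[Corollary 3.2]{DK}, which rests on \cite{MS,JK}. Taking Ces\`aro
means shows that
\begin{equation}\label{E:series}
 \rho(A)=\sum_x a_xQ_x+\sum_{|p|\ge1}a_pT_p ,
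\end{equation}
where the first sum converges strongly and the second absolutely.

Throughout, $\N$ is a complete nest on a non-zero separable Hilbert space $\H$,
$\TN$ is its nest algebra, and $\fK$ denotes the compact operators. Subspaces
are identified with their projections. An \emph{interval} is a difference
$N'-N$ with $N\le N'$ in $\N$, and an \emph{atom} is a minimal non-zero
interval. We write an atom $D$ as $N_D-N_D^-$, and call it finite or infinite
according to its rank. The complement of the sum of the atoms is $P_c$. For
non-zero projections, $E\ll F$ means that $E\le N\le F^\perp$ for some
$N\in\N$. In that case $E\B(\H)F\subset\TN$. Two atoms are \emph{adjacent} if
they are distinct and their sum is an interval.

We use the following standard facts \cite{Erd,D_nest}. The invariant subspaces
of $\TN$ are the members of $\N$. Compression to an interval is multiplicative
on $\TN$. If $Q$ is a projection commuting with $\N$, then $Q\TN Q$ is a nest
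algebra on $Q\H$, and so is commutative only if $\rank Q\le1$. The rank one
operator $\xi\eta^*$ belongs to $\TN$ exactly when $\xi\in N$ and
$\eta\perp N_-$ for some $N\in\N$, where $N_-=\bigvee\{N'\in\N:N'<N\}$. The
span of these operators is norm dense in $\TN\cap\fK$ and weak-$*$ dense in
$\TN$.

A \emph{dimension vector} is a non-zero, finitely supported function $\alpha$
from the vertices to $\{0,1,2,\dots\}$. Examples are the indicator functions
$1_W$ and $\delta_x=1_{\{x\}}$. A finite dimensional representation has
dimension vector $x\mapsto\rank Q_x$. Put
\[
 b(\alpha,\beta)=\sum_e\alpha(s(e))\beta(r(e))-\sum_x\alpha(x)\beta(x)
 \ \in\bZ\cup\{+\infty\}.
\]
Call $\alpha$ \emph{simple} if it is the dimension vector of an irreducible
representation, and \emph{rigid} if $\alpha=\delta_x$ and there is no loop at
$x$.

\begin{thm}[Le Bruyn--Procesi {\cite{LBP}}]\label{T:LBP}
A dimension vector $\alpha$ is simple if and only if it is rigid, or it equals
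$1_C$ for a chordless cycle $C$, or its support is strongly transitive and
$b(\alpha,\delta_x)\ge0$ and $b(\delta_x,\alpha)\ge0$ for all $x$.
\end{thm}

This is stated in \cite{LBP} for finite graphs. The countable case follows,
because irreducibility and the inequalities are each witnessed by finitely many
edges.

In the next lemma, a \emph{small change} means an arbitrarily small change in
finitely many edges. An extension of a representation $S$ by a representation
$S'$ is one of the form
$\left[\begin{smallmatrix}S'_e&X_e\\0&S_e\end{smallmatrix}\right]$.

\begin{lem}\label{L:finite}
Let $\alpha$ and $\beta$ be dimension vectors.
\begin{enumerate}
\item Suppose that $\alpha$ is simple and not rigid. After a small change, any
representation of dimension $\alpha$ is irreducible, non-zero on some edge, and
inequivalent to finitely many given representations.
\item Let $S,S'$ have dimension vectors $\alpha,\beta$. If $b(\alpha,\beta)>0$,
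any extension of $S$ by $S'$ becomes non-split after a small change in the
$X_e$. If $S,S'$ are inequivalent and irreducible and have a non-split
extension, then $b(\alpha,\beta)>0$.
\item Suppose that $\supp\alpha$ is transitive and contains a non-trivial
transitive set $W$. Unless $W=\supp\alpha$ and $W$ is a chordless cycle, there
are $y,z\in W$ with $b(\alpha,\delta_y)>0$ and $b(\delta_z,\alpha)>0$.
\end{enumerate}
\end{lem}

\Prf (1) There is an irreducible representation of dimension $\alpha$ which is
non-zero on some edge. By Burnside's theorem, its paths of positive length span
the full matrix algebra. Hence some cycle $c$ has non-zero trace. Now let a
sufficiently large finite set of edges vary. Irreducibility is a non-empty
Zariski open condition, and $\operatorname{tr}T_c$ is a non-constant
polynomial, so it can be made to avoid any finite set of values.

(2) The extension splits exactly when $X_e=Y_{r(e)}S_e-S'_eY_{s(e)}$ for some
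family of linear maps $Y_x$. The families $(X_e)$ and $(Y_x)$ form spaces whose
dimensions are the two sums defining $b(\alpha,\beta)$. The map $Y\mapsto X$ is
injective if $S,S'$ are inequivalent and irreducible. Both statements follow.

(3) If $b(\alpha,\delta_y)\le0$ for all $y\in W$, then
$\sum_{r(e)\in W}\alpha(s(e))\le\sum_{y\in W}\alpha(y)$. Every vertex of $W$
emits an edge into $W$. Hence each emits exactly one, and no other vertex of
$\supp\alpha$ emits any. By transitivity, $W=\supp\alpha$ and $W$ is a
chordless cycle. Reverse the edges to obtain $z$.
\bx

\section{Markings of a nest}

We first record the combinatorial data carried by a nest representation.

\begin{defn}
A \emph{$G$-marking} of $\N$ consists of pairwise orthogonal intervals
$J_\tau$, possibly zero, which are indexed by the components of $G$ and sum to
$I$, together with a \emph{label} $\alpha_E$ for each finite atom $E$. If
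$E\le J_\tau$, the label is a dimension vector supported in $\tau$ with
$\sum_x\alpha_E(x)=\rank E$.

The \emph{cells} in $\tau$ are the atoms under $J_\tau$ and the
\emph{continuous cells}, which are the non-zero projections $JP_c$ with
$J\le J_\tau$ an interval. A cell is \emph{large} if it is not a finite atom,
and \emph{rigid} if it is a finite atom with a rigid label. The \emph{support}
of a finite atom is that of its label. The support of a large cell in $\tau$ is
all of $\tau$. The support of an interval is the union of the supports of the
cells under it.

A \emph{chain} from $F$ to $E$ is a sequence of cells
$F=F_0\gg F_1\gg\dots\gg F_k=E$ such that there is an edge from
$\supp F_{i-1}$ to $\supp F_i$ for each $i$.
\end{defn}

\begin{defn}
A $G$-marking is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(A1)] Every label is simple, no rigid label is used twice, and large
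cells occur only in strongly transitive components.
\item[(A2)] If $E\ll F$ are cells, there is a chain from $F$ to $E$.
\item[(A3)] If $E\ll F$ are adjacent finite atoms, then
$b(\alpha_F,\alpha_E)>0$.
\item[(A4)] An interval whose support is contained in a chordless cycle has
finite rank.
\end{enumerate}
\end{defn}

\begin{prop}\label{P:nec}
Let $\rho$ be a representation of $G$ with range \wot-dense in $\TN$. Then
\[
 J_\tau=\sum_{x\in\tau}Q_x,\qquad \alpha_E(x)=\rank Q_xE
\]
define an admissible marking. Moreover $\rank Q_x\le1$ if the component of $x$
is not strongly transitive.
\end{prop}

\Prf The projections $Q_x$ commute with $\N$, and they sum to $I$ by density.
Both $\sum_{\sigma\preceq\tau}J_\sigma$ and $\sum_{\sigma\prec\tau}J_\sigma$
are invariant for $\rho$, and so belong to $\N$. Thus $J_\tau$ is an interval,
and we have a marking. Note that $Q_xD\ne0$ implies $x\in\supp D$ for every
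cell $D$.

If the component of $x$ is not strongly transitive, it is finite and
$x\,\bC G\,x$ is commutative. Then $Q_x\TN Q_x$ is commutative, so
$\rank Q_x\le1$. Such a component therefore has no large cell. The compression
of $\rho$ to a finite atom is surjective, and hence irreducible. Compressions
to distinct finite atoms are inequivalent, since their direct sum is also
surjective. A rigid vector has only one representation, so (A1) holds.

The compression to two adjacent finite atoms is onto a block triangular
algebra, and so is a non-split extension. Lemma~\ref{L:finite}(2) gives (A3).
If an interval $J$ is supported in a chordless cycle $C$, then the compression
to $J$ annihilates every path that is not contained in $C$. Hence
$Q_xJ\TN Q_xJ$ is commutative for all $x$, and $\rank J\le|C|$. This is (A4).

For (A2), we may assume that $E$ and $F$ are either both finite atoms or in
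different components. Otherwise the pair $F,E$ is already a chain. By density,
there is a path $p=e_k\dots e_1$ with $ET_pF\ne0$, and $k\ge1$ since
$EQ_xF=0$. Let $J$ be the least interval dominating $E+F$. It is the sum of the
atoms under it and the projections $JJ_\tau P_c$. Inserting this sum between
the factors of $T_p$ yields cells $F=D_0,D_1,\dots,D_k=E$ under $J$ with
\[
 D_iT_{e_i}D_{i-1}\ne0\qquad(1\le i\le k).
\]
So $e_i$ goes from $\supp D_{i-1}$ to $\supp D_i$. The cells in any one
component form a consecutive group, and successive groups descend in the nest.

In a group consisting of finite atoms, consecutive cells are equal or
descending, and we delete repetitions. In any other group, choose one large
cell $L$, taking $E$ or $F$ if it is a large member of the group. Then delete
all members other than $L$, $E$ and $F$. If $F$ is a finite atom, it is the top
atom of $J$, so $F\gg L$. The same holds for $E$ at the bottom. Since $\supp L$
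is an entire non-trivial component, the cells that remain form a chain.
\bx

For the rest of this section, fix an admissible marking. All supports of cells
are then transitive. We need chains that can be attached to their end atoms by
non-split extensions. For a finite atom $F$, put
\[
 \Out F=\{y:b(\alpha_F,\delta_y)>0\},\qquad
 \In F=\{z:b(\delta_z,\alpha_F)>0\}.
\]

\begin{lem}\label{L:out}
Let $F$ be a finite atom and let $D\ll F$ be a cell. Suppose that $D$ is not
rigid, or that $\supp D\not\subset\supp F$. Then there is a cell $F'$, with
$F'=D$ or $D\ll F'\ll F$, whose support meets $\Out F$. The corresponding
statement holds for $\In F$ with the order reversed.
\end{lem}

\Prf Suppose first that $\supp D\not\subset\supp F$. In a chain from $F$ to
$D$, let $F'$ be the first cell whose support is not contained in $\supp F$.
Some edge goes from $\supp F$ into the transitive set $\supp F'$. Continuing
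inside $\supp F'$, we find an edge from $\supp F$ to a vertex
$y\in\supp F'\setminus\supp F$. Clearly $y\in\Out F$.

Otherwise $\supp D$ is a non-trivial transitive subset of $\supp F$. By
Lemma~\ref{L:finite}(3) we may take $F'=D$, unless both supports equal a
chordless cycle $C$. In that event $D$ is a finite atom and $\alpha_F=1_C$, so
$b(\alpha_F,\beta)=0$ for every $\beta$ supported in $C$. If all cells between
$D$ and $F$ were supported in $C$, then (A4) would provide a finite atom
adjacent to $F$ from below and supported in $C$. This contradicts (A3). So some
cell between $D$ and $F$ is not supported in $C$, and the first paragraph
applies to it. The reversed statement has the same proof.
\bx

\begin{lem}\label{L:bridge}
Let $E\ll F$ be cells which are not two finite atoms separated by an interval
of finite rank. Then there is a chain from a cell $F'$ to a cell $E'$, possibly
consisting of one cell, with the following properties.
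\begin{enumerate}
\item If $F$ is large, then $F'=F$. Otherwise $F'\ll F$ and $\supp F'$ meets
$\Out F$.
\item If $E$ is large, then $E'=E$. Otherwise $E'\gg E$ and $\supp E'$ meets
$\In E$.
\end{enumerate}
\end{lem}

\Prf If $E$ or $F$ is large, let $D$ be a large one of the two. If not, the
interval between them has infinite rank. Either it contains a cell $D$ that is
not rigid, or it contains infinitely many rigid atoms. In the latter case the
labels are distinct, so one of these atoms $D$ is supported outside
$\supp E\cup\supp F$.

Put $F'=F$ if $F$ is large, and otherwise obtain $F'$ from Lemma~\ref{L:out}
applied to $D\ll F$. Define $E'$ in the same way. Each of $E',F'$ equals $D$ or
lies on the appropriate side of it. So $E'=F'$ or $E'\ll F'$, and (A2) supplies
the chain.
\bx

\section{Generic representations}

Fix an admissible marking. We begin by choosing vertex projections $Q_x$ that
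commute with $\N$ and satisfy $\sum_{x\in\tau}Q_x=J_\tau$.

Split each finite atom $E$ into pieces of rank $\alpha_E(x)$. Split each
infinite atom in $\tau$ into pieces of infinite rank, one for each $x\in\tau$.
If $J_\tau P_c\ne0$, the restriction of $\N$ to it generates a copy of
$L^\infty[0,1]$ in which the nest consists of the initial segments. Split
$J_\tau P_c$ by a partition of $[0,1]$, indexed by $\tau$, into sets that meet
every open interval in positive measure. Let $Q_x$ be the sum of the pieces
belonging to $x$. Then $Q_xD$ has infinite rank whenever $D$ is a large cell
and $x\in\supp D$.

Let $w$ be a path that visits $x_0,\dots,x_k$ in turn. A \emph{thread} along
$w$ is an orthonormal sequence $h_i\in Q_{x_i}\H$ such that
$h_jh_i^*\in\TN$ for $i<j$. A large cell in $\tau$ contains a thread along any
path in $\tau$, orthogonal to any given finite dimensional subspace. For a
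continuous cell, this is seen by cutting it into $k+1$ consecutive cells. A
finite atom contains a thread along any path in its support that has no
repeated vertex.

Let $\X$ be the set of families $T=(T_e)$ with
\[
 T_e\in Q_{r(e)}(\TN\cap\fK)Q_{s(e)},\qquad \|T\|:=\sum_e\|T_e\|<1 .
\]
This is an open ball in a Banach space. A property holds for \emph{generic} $T$
if it holds on a dense $G_\delta$ subset of $\X$. Each $T\in\X$ determines a
representation $\rho_T$ of $\fL_G$ in $\TN$ by \eqref{E:series}.

\begin{defn}
A \emph{frame} is a sequence of cells $D_1\ll\dots\ll D_m$ with non-zero finite
rank projections $K_j\le D_j$, commuting with all $Q_x$, of the following
kinds.
\begin{enumerate}
\item If $D_j$ is a finite atom, then $K_j=D_j$.
\item If $D_j$ is an infinite atom, then $K_j$ has dimension vector $n1_W$ for
some $n\ge1$ and some finite strongly transitive set $W$.
\item If $D_j$ is continuous, then it is the sum of five consecutive continuous
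cells, and $K_j$ lies under the middle one.
\end{enumerate}
Put $K=\sum K_j$. The frame \emph{carries} $T\in\X$ if only finitely many $T_e$
are non-zero, $T_e=KT_eK$, and $K_iT_eK_j=0$ unless either $i<j$, or $i=j$ and
$D_j$ is an atom.
\end{defn}

In case (2), $n1_W$ is simple and not rigid by Theorem~\ref{T:LBP}. Each large
cell of a frame has an \emph{upper room} and a \emph{lower room}. In case (3)
these are the top and bottom pieces. In case (2) we obtain them by splitting
$Q_x(D_j-K_j)$ into two parts of infinite rank for each $x\in\supp D_j$. Each
room contains a thread along any path in $\supp D_j$.

\begin{lem}\label{L:frame}
Let $T\in\X$, a finite set $\N_0\subset\N$, finitely many vectors and
$\varepsilon>0$ be given. There is a frame which carries an element of $\X$
within $\varepsilon$ of $T$, such that $\|\zeta-K\zeta\|<\varepsilon$ for each
given vector $\zeta$, and each $D_j$ lies under $N$ or $N^\perp$ for every
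$N\in\N_0$.
\end{lem}

\Prf We may suppose that finitely many $T_e$ are non-zero, and that each is a
finite sum of operators $\xi\eta^*$ with $\xi\in Q_{r(e)}N\H$ and
$\eta\in Q_{s(e)}N_-^\perp\H$. Add all these $\xi,\eta$ to the given vectors,
and all these $N,N_-$ to $\N_0$.

Choose finitely many atoms and finitely many of the projections $J_\tau P_c$
whose sum almost fixes the vectors. Cut the projections $J_\tau P_c$ at the
members of $\N_0$ and at the endpoints of the chosen atoms. The resulting cells
are totally ordered by $\ll$. Each $K_j$ can now be chosen to almost fix the
projections of the vectors onto $D_j$. For a continuous cell, first choose the
four outer pieces so that the vectors are small on them.

Replace each $\xi\eta^*$ by $(K\xi)(K\eta)^*$. If $K_i\xi$ and $K_j\eta$ are
non-zero, then $D_i\le N$ and $D_j\le N_-^\perp$. So either $i<j$, or
$D_i=D_j=N-N_-$ is an atom.
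\bx

Let $\fA_T$ be the norm closed span of $\{T_p:|p|\ge1\}$. Let $\fG$ be the set
of operators that belong to $\fA_T$ for generic $T$. By Baire's theorem, $\fG$
is a norm closed algebra of compact operators. Since it is separable,
$\fG\subset\fA_T$ for generic $T$.

\begin{lem}\label{L:baire}
Let $R$ be an operator. Suppose that for every $T\in\X$ and $\varepsilon>0$
there is $T'\in\X$, within $\varepsilon$ of $T$, such that $R$ is within
$\varepsilon$ of the algebra generated by $\fG$ and $\{T'_p:|p|\ge1\}$. Then
$R\in\fG$.
\end{lem}

\Prf The set of $T'$ for which the distance from $R$ to this algebra is less
than $1/n$ is open and dense. If $T'$ lies in all of these sets and
$\fG\subset\fA_{T'}$, then $R\in\fA_{T'}$.
\bx

The next lemma handles the continuous part of the nest.

\begin{lem}\label{L:cont}
Let $N<N'$ in $\N$, and suppose that $N'-N$ dominates a continuous cell $D$ in
$\tau$. If $x,y\in\tau$, $\xi\in Q_yN\H$ and $\eta\in Q_x(N')^\perp\H$, then
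$\xi\eta^*\in\fG$.
\end{lem}

\Prf Assume that $\xi,\eta$ are unit vectors and that $T$ is carried by a
frame. We make a small change in $T$ after which $\xi\eta^*$ is the image of an
element of $\bC G$ with no vertex terms. By Lemmas~\ref{L:frame} and
\ref{L:baire}, this suffices.

Let $c_1\ne c_2$ be first return cycles at $x$. Products of $c_1c_2$ and
$c_2c_1$ give arbitrarily large sets of cycles at $x$ of equal length. The
operators $T_p$ with $|p|\ge1$ span a finite dimensional space. Hence there is
a linear combination $a$ of cycles at $x$, all of the same length $\ell\ge1$,
such that $\rho_T(a)=0$ and some cycle $u$ has coefficient $1$ in $a$. Choose
$a',u',\ell'$ in the same way at $y$.

Take a path $q$ from $x$ to $y$ and an integer $n>\ell+\ell'+|q|$. Put
\[
 w=q\,c_2c_1^nc_2,\qquad u'wu=e_m\dots e_1 .
\]
The path $w$ occurs only once in $u'wu$. Indeed, every occurrence starts at a
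visit to $x$. It therefore respects the factorization of $u'wu$ into first
return cycles and a remainder, and this factorization has only one run of $n$
consecutive factors $c_1$.

Put $h_0=\eta$ and $h_m=\xi$. Choose $h_1,\dots,h_{m-1}$ in $D$, orthogonal to
$K$, so that $h_0,\dots,h_m$ is a thread along $u'wu$. For small $t>0$, let
\[
 T'_e=T_e+t\sum_{e_i=e}h_ih_{i-1}^*,\qquad \rho'=\rho_{T'} .
\]
For $0<i<m$ we have
\begin{equation}\label{E:shift}
 T'_eh_i=t\,\delta_{e,e_{i+1}}h_{i+1},\qquad
 (T'_e)^*h_i=t\,\delta_{e,e_i}h_{i-1}.
\end{equation}
Let $U=\rho_T(\bC G)\xi$ and $L=\spn\{h_1,\dots,h_{m-1}\}$. Since $U\subset N$,
it is orthogonal to $h_0,\dots,h_{m-1}$, and $T'$ agrees with $T$ on $U$. The
space $U\oplus L$ is invariant for both $T$ and $T'$, and it contains the range
of every $T'_e-T_e$. Consequently $\rho'(a')U=0$ and
$\rho'(a)\H\subset U\oplus L$. Therefore
\[
 \rho'(a'wa)=\rho'(a')\,L\rho'(w)L\,\rho'(a).
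\]
By \eqref{E:shift} and the uniqueness of the occurrence of $w$,
\[
 L\rho'(w)L=t^{|w|}h_{m-\ell'}h_\ell^*,\quad
 \rho'(a')h_{m-\ell'}=t^{\ell'}\xi,\quad
 \rho'(a)^*h_\ell=t^\ell\eta .
\]
Hence $\rho'(a'wa)=t^m\xi\eta^*$.
\bx

We now remove the restriction to one component, and include the atoms.

\begin{lem}\label{L:rankone}
The operator $\xi\eta^*$ belongs to $\fG$ in each of the following cases.
\begin{enumerate}
\item[(I)] $\xi\in N_D$ and $\eta\perp N_D^-$ for an atom $D$ that is not
rigid.
\item[(II)] $\xi\in N$ and $\eta\perp N'$, where $N<N'$ and $(N'-N)P_c\ne0$.
\end{enumerate}
\end{lem}

\Prf We verify the hypothesis of Lemma~\ref{L:baire}. Apply
Lemma~\ref{L:frame} to $T$, $\xi$ and $\eta$, including also a unit vector in
$D$ or in $(N'-N)P_c$. We may thus assume that $T$ is carried by a frame, that
$\xi,\eta$ are non-zero vectors in $K$, and that the frame has a distinguished
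cell $D_{j_0}$. In case (I), $D_{j_0}=D$, $\xi\in\sum_{j\le j_0}K_j$ and
$\eta\in\sum_{j\ge j_0}K_j$. In case (II), $D_{j_0}$ is continuous,
$\xi\in\sum_{j<j_0}K_j$ and $\eta\in\sum_{j>j_0}K_j$.

\emph{Filling the gaps.} We insert further blocks between $K_j$ and $K_{j+1}$.
Write $E=D_j$ and $F=D_{j+1}$. If these are finite atoms separated by an
interval of finite rank, insert all the atoms between them.

Otherwise take the chain from $F'$ to $E'$ given by Lemma~\ref{L:bridge}.
Choose a vertex $y\in\supp F'$. If $F$ is an atom, arrange that
$b(\beta,\delta_y)>0$, where $\beta$ is the dimension vector of $K_{j+1}$. This
is possible by Lemma~\ref{L:bridge} when $F$ is finite, and by
Lemma~\ref{L:finite}(3) when $F$ is infinite. Choose $z\in\supp E'$ in the dual
way. Follow the chain from $y$ to $z$, crossing the support of each cell by a
path with no repeated vertex. Choose a thread along the resulting path, with
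its vectors in the corresponding cells. Vectors in $F$ are to be taken in its
lower room, and vectors in $E$ in its upper room. Insert the lines spanned by
these vectors, with the first vector at the top.

This produces pairwise orthogonal blocks $B_1,\dots,B_n$, listed from the
bottom. They commute with the $Q_x$, and $B_i\B(\H)B_j\subset\TN$ for $i<j$.
Let $\beta_i$ be the dimension vector of $B_i$. Call a block \emph{active} if
it is a non-rigid finite atom that was included whole, or a $K_j$ in an
infinite atom. Lines spanned by thread vectors are never regarded as active.
An active block lies in an atom, and its dimension vector is simple and not
rigid. The $T_e$ compress to zero on all other blocks. By (A3) and the choices
above, each consecutive pair $B_i,B_{i+1}$ is of one of three types:
\begin{enumerate}
\item[(a)] each block is active or one dimensional, and
$b(\beta_{i+1},\beta_i)>0$;
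\item[(b)] the blocks are spanned by consecutive vectors of a thread;
\item[(c)] the blocks lie in cells of the same component and are separated by a
continuous cell.
\end{enumerate}
The pairs involving a $K_j$ in a continuous cell are of type (c). For type (c),
Lemma~\ref{L:cont} gives $B_i\B(\H)B_{i+1}\subset\fG$.

\emph{The perturbation.} Using Lemma~\ref{L:finite}(1), make a small change in
the active diagonal blocks of $T$ so that they become irreducible, pairwise
inequivalent, and non-zero on some edge. Next make a small change in the
entries $B_iT_eB_{i+1}$, so that the compression to $B_i+B_{i+1}$ is non-split
for every pair of type (a) or (b). For type (a) use Lemma~\ref{L:finite}(2).
For type (b) the diagonal entries of all edges are zero, so it is enough that
one entry $B_iT_eB_{i+1}$ be non-zero. Call the result $T'\in\X$.

Let $M=\sum B_i$. Let $\fB_0$ be the algebra generated by the $T'_p$ with
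$|p|\ge1$ and the spaces $B_i\B(\H)B_{i+1}$ of type (c). It is an ideal in the
algebra $\fB=\fB_0+\spn\{Q_xM\}$, which is unital on $M\H$ and block upper
triangular. It remains to show that $\xi\eta^*\in\fB_0$.

\emph{Cyclic subspaces.} We claim that if $v\in M\H$ and $B_kv\ne0$, then
$\fB v$ contains $B_1+\dots+B_{k-1}$, and also contains $B_k$ if that block is
active.

We may assume that $k$ is the largest index with $B_kv\ne0$, and argue by
induction on $k$. If $k>1$, the image of $\fB v$ modulo $B_1+\dots+B_{k-2}$
contains $B_{k-1}$. For types (a) and (b), this holds because the only proper
non-zero invariant subspace of a non-split extension of two irreducible
representations is the lower one. For type (c), it holds because $\fB$ contains
$B_{k-1}\B(\H)B_k$. Thus $\fB v$ contains a vector with highest non-zero entry
in $B_{k-1}$. By induction it contains $B_1+\dots+B_{k-2}$, and hence also
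$B_{k-1}$. The statement about active blocks follows from their irreducibility.

The same argument applies to adjoints. So $\fB^*v$ contains
$B_{k+1}+\dots+B_n$, and also $B_k$ if it is active.

\emph{Conclusion.} Let $B_k=K_{j_0}$. In case (I), this block is active. By the
density theorem, $\bC G$ maps onto the direct sum of the full matrix algebras
of the active blocks. The ideal spanned by the paths of positive length is
non-zero on each summand, so it maps onto the direct sum as well. Hence some
$X\in\fB_0$ compresses to a rank one projection on $B_k$ and to zero on every
other block. The Riesz idempotent of $X$ for the eigenvalue $1$ is a rank one
operator $\xi_0\eta_0^*\in\fB_0$, with $B_k\xi_0\ne0$ and $B_k\eta_0\ne0$.

In case (II), the pair $B_k,B_{k+1}$ is of type (c), and $B_{k+1}$ is one of
the inserted lines. Take non-zero vectors $\xi_0\in B_k$ and
$\eta_0\in B_{k+1}$. Again $\xi_0\eta_0^*\in\fB_0$.

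In both cases the claim gives $\xi\in\fB\xi_0$ and $\eta\in\fB^*\eta_0$.
Therefore $\xi\eta^*\in\fB\,\xi_0\eta_0^*\,\fB\subset\fB_0$.
\bx

\begin{thm}\label{T:dense}
For a countable directed graph $G$ and a nest $\N$ on a separable Hilbert
space, the following are equivalent.
\begin{enumerate}
\item $G$ has a representation with range \wot-dense in $\TN$.
\item $\fL_G$ has a \wot-continuous completely contractive representation with
range weak-$*$ dense in $\TN$.
\item $\N$ has an admissible $G$-marking.
\end{enumerate}
For any admissible marking, $\rho_T(\bC G)$ is weak-$*$ dense in $\TN$ for
generic $T$. If there are no rigid atoms, then also $\fA_T=\TN\cap\fK$ for
generic $T$.
\end{thm}

\Prf Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{P:nec}.
Fix an admissible marking, and let $P_0$ be the sum of the rigid atoms.

Let $\xi\in N$ and $\eta\perp N_-$. Then $P_0^\perp\eta$ is the sum of
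$P_c\eta$ and the vectors $D\eta$, where $D$ runs over the non-rigid atoms. If
$D\eta\ne0$, then $N\le N_D$, so $\xi(D\eta)^*$ falls under case (I) of
Lemma~\ref{L:rankone}. The vector $P_c\eta$ is orthogonal to $N$. If it is
non-zero, it is a limit of vectors $(N')^\perp P_c\eta$ with $N<N'$ and
$(N'-N)P_c\ne0$, because the restriction of $\N$ to $P_c$ is continuous. These
vectors fall under case (II). Thus $\xi\eta^*P_0^\perp\in\fG$. Together with
the symmetric argument, this gives
\[
 (\TN\cap\fK)P_0^\perp+P_0^\perp(\TN\cap\fK)\subset\fG .
\]
The last assertion of the theorem follows.

For generic $T$, we have $\fG\subset\fA_T$, and also $ET_eF\ne0$ whenever
$E\ll F$ are rigid atoms and $e$ goes from $\supp F$ to $\supp E$. Fix such a
$T$, and let $\fW$ be the weak-$*$ closure of $\rho_T(\bC G)$. Then $\fW$
contains $\TN P_0^\perp$ and $P_0^\perp\TN$. A rigid atom $F$ with label
$\delta_x$ is the only rigid atom with that label, so
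\[
 F=Q_x-Q_xP_0^\perp\in\fW .
\]
Let $E\ll F$ be rigid atoms, and take a chain from $F$ to $E$. For consecutive
cells $F_i\ll F_{i-1}$, the space $F_i\B(\H)F_{i-1}$ lies in $\fW$. Indeed, if
both are rigid, it is spanned by some $F_iT_eF_{i-1}$. Otherwise it is
contained in $\TN P_0^\perp$ or $P_0^\perp\TN$. Taking products gives
$E\B(\H)F\subset\fW$. Hence $P_0\TN P_0\subset\fW$, and $\fW=\TN$.
\bx

\section{Faithful nest representations}

Faithfulness requires that the marking leave room for all paths, and that the
rank one vertices not be joined by too many.

\begin{defn}
An admissible $G$-marking is \emph{full} if it has the following properties.
\begin{enumerate}
\item[(F1)] Every $J_\tau$ is non-zero. If $\tau$ is non-trivial and has no
large cell, then for every finite sequence $x_1,\dots,x_k$ in $\tau$ there are
atoms $E_1\gg\dots\gg E_k$ with $x_i\in\supp E_i$.
\item[(F2)] There is at most one path from any trivial vertex to any other.
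\end{enumerate}
\end{defn}

In a full marking, $J_\sigma\ll J_\tau$ if and only if $\sigma\prec\tau$.
Indeed, the intervals are totally ordered, and (A2) shows that
$J_\sigma\ll J_\tau$ implies $\sigma\prec\tau$. Also, $J_\tau$ has rank one
when $\tau$ is trivial, by (A1).

\begin{lem}\label{L:faithful}
If the marking is full, then $\rho_T$ is faithful on $\fL_G$ for generic $T$.
\end{lem}

\Prf For a path $w$ and $n\ge1$, let $Z_{w,n}$ consist of those $T\in\X$ for
which $\ker\rho_T$ contains an element $A$ with $\|A\|\le n$ and $a_w=1$. These
countably many sets cover the non-faithful representations. We show that each
is closed and has empty interior.

If $\|T\|,\|T'\|\le\theta<1$, then \eqref{E:series} gives
\[
 \|\rho_T(A)-\rho_{T'}(A)\|\le\|A\|\,\|T-T'\|\sum_{k\ge1}k\theta^{k-1}.
\]
Suppose that a sequence in $Z_{w,n}$ converges to $T$, and let $A_j$ be the
corresponding elements of $\fL_G$. Then $\|\rho_T(A_j)\|\to0$. Any \wot\
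cluster point of the $A_j$ shows that $T\in Z_{w,n}$.

Now let $T$ be carried by a frame, and let $w=e_k\dots e_1$ visit
$x_0,\dots,x_k$. There is a thread $h_0,\dots,h_k$ along $w$ such that
$h_i\perp K$ whenever $x_i$ is non-trivial. To see this, treat each component
separately, since $w$ passes through the intervals $J_\tau$ in descending
order. A trivial component contributes one vector. If a component has a large
cell, use that cell. Otherwise apply (F1) with each vertex repeated more times
than there are cells in the frame, and select atoms outside the frame. Put
\[
 T'_e=T_e+t\sum_{e_i=e}h_ih_{i-1}^* ,
\]
where $t>0$ is small and is chosen so that every $T'_{e_i}$ is non-zero. We
claim that
\begin{equation}\label{E:coef}
 \ip{T'_ph_0,h_k}\ne0\quad\text{if and only if}\quad p=w .
\end{equation}

When $x_i$ is non-trivial, $h_i$ satisfies \eqref{E:shift}, with
$h_{-1}=h_{k+1}=0$. This proves \eqref{E:coef} if $w$ has no trivial vertex.
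Otherwise the trivial vertices form a consecutive segment $x_i,\dots,x_j$. For
if a non-trivial vertex lay between two trivial ones, inserting a cycle would
violate (F2).

Suppose that $\ip{T'_ph_0,h_k}\ne0$. The first relation in \eqref{E:shift}
forces $p=p'e_i\dots e_1$ with $\ip{T'_{p'}h_i,h_k}\ne0$. The second then
forces $p'=e_k\dots e_{j+1}p''$, where $p''$ goes from $x_i$ to $x_j$. There is
only one such path, so $p=w$. Conversely, $T'_{e_{i+1}},\dots,T'_{e_j}$ are
non-zero maps between one dimensional spaces, and hence
$\ip{T'_wh_0,h_k}\ne0$. This proves \eqref{E:coef}.

By \eqref{E:series}, $\ip{\rho_{T'}(A)h_0,h_k}$ is a fixed non-zero multiple of
$a_w$ for all $A\in\fL_G$. So $T'\notin Z_{w,n}$. By Lemma~\ref{L:frame}, such
families $T'$ are dense in $\X$.
\bx

\begin{thm}\label{T:main}
For a countable directed graph $G$ and a nest $\N$ on a separable Hilbert
space, the following are equivalent.
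\begin{enumerate}
\item $G$ has a representation which is injective on $\bC G$ and has range
\wot-dense in $\TN$.
\item $\T^+(G)$ has a faithful contractive representation with range \wot-dense
in $\TN$.
\item $\fL_G$ has a faithful, \wot-continuous, completely contractive
representation which sends the edges to compact operators and has range
weak-$*$ dense in $\TN$.
\item $\N$ has a full $G$-marking.
\end{enumerate}
\end{thm}

\Prf Restriction shows that (3) implies (2) and that (2) implies (1). If (4)
holds, a generic $\rho_T$ satisfies (3), by Theorem~\ref{T:dense} and
Lemma~\ref{L:faithful}.

Let $\rho$ be as in (1), and consider the marking of Proposition~\ref{P:nec}.
Every $Q_x$ is non-zero. If $x,y$ are trivial, then $Q_x,Q_y$ have rank one. So
$y\,\bC G\,x$ has dimension at most one, which is (F2).

Let $\tau$ be a non-trivial component with no large cell, and let
$x_1,\dots,x_k\in\tau$. We may assume that $k\ge2$. We may also assume that
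only finitely many atoms have all of the $x_i$ in their support, since
otherwise any $k$ of those atoms will do for (F1). Choose a cycle $c$ at $x_1$
passing through every $x_i$. The compression of $\rho(c)$ vanishes on all but
finitely many atoms, and these are finite. Hence there is a non-zero polynomial
$f$, without constant term, such that $\rho(f(c))$ compresses to zero on every
atom.

For $i<k$, put $a_i=q_if(c)p_i$, where $p_i$ is a path from $x_i$ to $x_1$ and
$q_i$ is a path from $x_1$ to $x_{i+1}$. The product $a_{k-1}\cdots a_1$ is
non-zero, as one sees from its longest term. So
$\rho(a_{k-1})\cdots\rho(a_1)\ne0$. Since $J_\tau$ is a sum of atoms, there are
atoms $E_1,\dots,E_k$ with $E_{i+1}\rho(a_i)E_i\ne0$ for all $i<k$. Then
$x_i\in\supp E_i$. Moreover $E_{i+1}\ll E_i$, because $\rho(a_i)$ lies in $\TN$
and compresses to zero on every atom. This proves (F1).
\bx

We say that $G$ is \emph{faithful for $\N$} when the conditions of
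Theorem~\ref{T:main} hold. The first consequence answers the question in
\cite[Example 5.10]{DK}.

\begin{cor}\label{C:cont}
Let $\N$ be a continuous nest. Then $G$ is faithful for $\N$ if and only if its
components are totally ordered and each is strongly transitive.

The same holds for any nest without finite atoms, under the additional
condition that $I$ is a sum of non-zero orthogonal intervals ordered like the
components.
\end{cor}

\Prf If there are no finite atoms, then all cells are large. Necessity follows
from (A1), (A2) and (F1). Conversely, suppose that intervals $J_\tau$ are given
as in the statement. Two cells $E\ll F$ in the same component form a chain. For
cells in different components, take a path between these components, and one
cell in each intermediate component that it visits. This gives (A2), and the
other conditions are immediate.

A continuous nest can be parametrized as $(N_t)_{0\le t\le1}$ with
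$\omega(N_t)=t$, where $\omega$ is a faithful normal state on $\B(\H)$. Choose
weights $m_\tau>0$ with sum $1$, and put
$t_\tau=\sum_{\sigma\prec\tau}m_\sigma$. The intervals
$J_\tau=N_{t_\tau+m_\tau}-N_{t_\tau}$ are orthogonal and correctly ordered.
Their sum is $I$, since $\omega$ takes the value $1$ on it.
\bx

A nest is maximal when all of its atoms have rank one.

\begin{cor}\label{C:univ}
Consider nests on an infinite dimensional separable Hilbert space.
\begin{enumerate}
\item $G$ is faithful for every maximal nest if and only if it is strongly
transitive and has a loop at every vertex.
\item $G$ is faithful for every nest if and only if, in addition, each vertex
has a second loop or lies on a cycle of length two through another vertex.
\end{enumerate}
In particular, for $2\le n\le\infty$, every nest algebra on this space is the
weak-$*$ closure of the range of a faithful, \wot-continuous, completely
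contractive representation of $\fL_n$.
\end{cor}

\Prf Suppose that $G$ is faithful for every maximal nest. By
Corollary~\ref{C:cont}, every component is strongly transitive. In a full
marking of the maximal nest with atoms ordered as $\bN$, each $J_\tau$ then has
infinite rank by (F1). So there is only one component. Also by (F1), each
$\delta_x$ labels two atoms, so there is a loop at $x$. If the atoms are
ordered as $\bN$ and have rank two, then each vertex must lie in the support of
a simple vector of total dimension two. By Theorem~\ref{T:LBP}, this is the
extra condition in (2).

For the converse, delete one loop at each vertex to obtain a graph $G'$. It is
transitive and has at least one edge. We first assign a vertex $v(E)$ to each
finite atom so that the following hold.
\begin{enumerate}
\item[(i)] If $E\ll F$ are adjacent finite atoms, then $G'$ has an edge from
$v(F)$ to $v(E)$.
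\item[(ii)] Let $\Sigma$ be the set of all finite atoms, or the set of finite
atoms between two given finite atoms. If $\Sigma$ is infinite, then every
finite sequence of vertices occurs as $v(E_1),\dots,v(E_k)$ with
$E_1\gg\dots\gg E_k$ in $\Sigma$.
\end{enumerate}
Adjacency divides the finite atoms into \emph{runs}, each ordered as an
interval of $\bZ$. There are countably many requirements: that each $v(E)$ be
defined, and the instances of (ii). We meet them one at a time. At each stage,
$v$ satisfies (i) and is defined on a finite set that meets each run in
consecutive atoms. To define $v(E)$, start or extend a walk in $G'$ along the
run of $E$. For (ii), if $\Sigma$ meets infinitely many runs, use $k$ runs that
are so far untouched. Otherwise $\Sigma$ contains an infinite tail of one run,
and we extend the walk along that tail until it has visited the required
vertices there in order.

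Let $x=v(E)$ and $d=\rank E$. If $d=1$ or $x$ has at least two loops, put
$\alpha_E=d\delta_x$. Otherwise put $\alpha_E=(d-1)\delta_x+\delta_y$, where
$y\ne x$ lies on a cycle of length two with $x$. These labels are simple by
Theorem~\ref{T:LBP}, and none is rigid. Since
\[
 b(\alpha,\beta)=\sum_{e\in G'}\alpha(s(e))\beta(r(e)),
\]
(i) gives (A3). For (A2), there is a chain with at most three cells if $E$, $F$
or some cell between them is large. Otherwise use (i) or (ii), according as
there are finitely or infinitely many atoms between them.

A chordless cycle in $G$ is a single vertex with exactly one loop, and it is
not all of $G$. An interval supported there has no large cell. By (i) and (ii),
it has at most one atom. This gives (A4). Finally, (F1) follows from (ii), and
(F2) is vacuous.
\bx

\begin{eg}\label{E:Ham}
Let $G$ be a strongly transitive graph with $n$ vertices and no loops. Let $\N$
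consist of a continuous nest followed by $n$ atoms of rank one. The labels of
these atoms must be rigid and distinct, so they list all the vertices.
Condition (A3) says that, read from the top, this list is a path. Given such a
list, the other conditions are immediate. Thus $G$ is faithful for $\N$ if and
only if it has a directed Hamiltonian path.
\end{eg}

\begin{rem}\label{R:bounded}
A bounded representation of $\T^+(G)$ restricts to a bounded representation of
the commutative C*-algebra generated by the vertices. After a similarity, its
vertex idempotents are therefore self-adjoint. Hence $\T^+(G)$ has a bounded
faithful representation with range \wot-dense in $\TN$ if and only if some nest
similar to $\N$ has a full $G$-marking. The same holds for \wot-continuous
bounded representations of $\fL_G$, and for admissible markings if faithfulness
is dropped. By the Similarity Theorem \cite{D_sim}, two nests on separable
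space are similar exactly when there is an order isomorphism between them that
preserves the ranks of intervals.

The bounded and contractive problems do have different answers. Let $G$ have
countably infinitely many vertices, no loops, and one edge from each vertex to
each other vertex. On each of $\ell^2(\bQ)$ and
$\ell^2(\bQ)\oplus L^2(\bR)$, take the nest of subspaces supported on initial
segments of $\bR$. These two nests are similar. In the first, all labels are
rigid and there is no large cell, so (A1) and (F1) are incompatible. In the
second, any labelling of the atoms by distinct vertices is a full marking. Thus
$G$ is faithful for the second nest but not for the first.
\end{rem}

\end{document}
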